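\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fil}{\mathrm{Fil}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}
\title{The MHS algebra and shifted digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosen showed that a nested power sum whose limits are polynomials in a
prime $p$ has a $p$-adic expansion in the multiple harmonic sums
$H_{p-1}(\bs)$, with coefficients independent of $p$. We give a short
proof. We write the indices in base $p$, using a digit set shifted so
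that the digits of $f(p)$ are the coefficients of $f$. The range of
summation then falls into finitely many pieces, all handled by the same
binomial expansion. We also recover Rosen's results on binomial
coefficients, alternating harmonic numbers, and `curious' sums.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Supercongruences and multiple harmonic sums}
Many congruences hold modulo a fixed power of $p$ for every large prime
$p$. Rosen \cite{Ros16} proves such \emph{supercongruences} by expanding
both sides in the \emph{multiple harmonic sums}
\[
H_N(\bs):=\sum_{N\geq n_1>\cdots>n_k\geq 1}
\frac{1}{n_1^{s_1}\cdots n_k^{s_k}}
\]
with $N=p-1$. Here $\bs=(s_1,\ldots,s_k)$ is a \emph{composition}, that
is, a tuple of positive integers, and the empty composition gives the
value $1$. For instance, expanding $1/(p+j)$ as a geometric series gives
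\[
H_{2p}(1)=\frac{3}{2p}+H_{p-1}(1)+\sum_{t\geq 0}(-p)^tH_{p-1}(t+1).
\]
The coefficients on the right do not depend on $p$. Quantities with an
expansion of this kind form the \emph{MHS algebra} $\cM$, and the reach of
Rosen's method depends on knowing what lies in $\cM$.

\subsection{Results}
The central membership theorem of \cite{Ros16} is Theorem 7.6. It concerns
nested sums with arbitrary integer exponents and with limits $f(p)$ and
$g(p)$, where $f$ and $g$ are polynomials. It places these sums in $\cM$
and bounds the powers of $p$ in their expansions. We give a new proof of
the whole statement (Theorem \ref{main}), correcting a misprint in the
bound (Remark \ref{misprint}).

The proof in \cite{Ros16} builds up the range of summation in four stages.
An induction on $r$ treats the intervals $((b-1)p^r,bp^r]$. These are
concatenated to reach $(0,bp^r]$. An induction on $\deg f$, with a second
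series expansion and two cases according to a sign, reaches $(0,f(p)]$.
An induction on depth then introduces the lower limit. The argument has
to be run again for sums over indices prime to $p$.

We treat the whole range at once. Let $B$ bound the coefficients of $f$
and $g$, and write integers in base $p$ with the digits
\[
-B,\ -B+1,\ \ldots,\ p-B-1.
\]
The digits of $f(p)$ and $g(p)$ are then just the coefficients of $f$ and
$g$, whatever their signs. So the conditions of summation only compare
digits with one another and with constants, and the range is a union of
finitely many order patterns that do not depend on $p$. One binomial
expansion evaluates the sum over a pattern. The only induction left is
the short one in Lemma \ref{large}, in which $f$ and $g$ do not appear.
Restricting to indices prime to $p$ merely discards some of the patterns.

We also prove the other three membership results of
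\cite[\S\S7.4--7.6]{Ros16}. No result of \cite{Ros16} is assumed.

\subsection{Outline}
Section \ref{secalg} recalls the MHS algebra. Section \ref{secpow} proves
the main theorem. Section \ref{secmore} treats binomial coefficients,
alternating harmonic numbers, and curious sums.

\subsection{Related work}
The closest argument to ours is \cite[Lemma 7.8]{Ros16}. There one
ordinary digit is split from each index, the terms are sorted by the
relative order of quotients and remainders, and the binomial series is
applied. We take the sorting and the expansion from that proof. What we
add is the shift of the digit set and the sorting of all digits together
with the coefficients of $f$ and $g$. Rosen's results are restated, and
related to $p$-adic multiple zeta values, in \cite[\S3]{Ros17}.

Jarossay \cite{Jar15} expresses harmonic sums with limit $p^\alpha m$
through those with limits $p^\alpha$ and $m$. In \cite[\S3.4]{Jar16} he
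cuts the range of summation according to the ordinary digits of the upper
limit and shifts each piece. Number systems with negative digits are
classical. So is the removal of non-positive exponents by Faulhaber's
formula, which we use in Lemma \ref{large}; see \cite[\S3]{Fan26} for a
recent account.

\section{The MHS algebra}\label{secalg}

\subsection{Definition}
We work with sequences $a=(a_p)$, $a_p\in\Q_p$, defined for all large
primes, and we identify sequences that agree for large $p$. For sequences
$a,r_0,r_1,\ldots$, the notation
\[
a\sim\sum_{t\geq0}p^tr_t
\]
means that for each $N$, the congruence
$a\equiv\sum_{t<N}p^tr_t \pmod{p^N}$ holds for all large $p$. Let $\cH$ be
the $\Q$-span of the sequences $H_{p-1}(\bs)$, including the constant
sequence $1$.

\begin{definition}
Let $R$ be the set of sequences $a$ such that $a\sim\sum_{t\geq0}p^th_t$
for some $h_t\in\cH$. Put $\fil^n\cM:=p^nR$ for $n\in\Z$, and let $\cM$ be
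the union of these sets.
\end{definition}

These are Definitions 6.2 and 7.2 of \cite{Ros16}, with the terms grouped
by powers of $p$. Rosen also identifies two sequences when the valuation
of their difference tends to infinity, which has no effect on membership.

\subsection{Generalities}
The following formal properties correspond to
\cite[Propositions 7.3--7.5]{Ros16}.

\begin{proposition}\label{formal}\leavevmode
\begin{enumerate}
\item[(a)] $R$ is a ring containing $\Q[p]$.
\item[(b)] If $a\sim\sum_{t\geq 0} p^tr_t$ with all $r_t\in R$, then
$a\in R$.
\item[(c)] If $c\in\Q^\times$ and $r\in R$, then $c+pr$ is a unit of $R$.
Hence every non-zero rational function of $p$ over $\Q$ is a unit of
$\cM$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Splitting a product of two harmonic sums by the relative order of the
indices shows that $\cH$ is a ring. Each element of $\cH$ is $p$-integral
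for large $p$, so expansions can be added and multiplied.

(b) If $r_t\sim\sum_ip^ih_{t,i}$, then
$a\sim\sum_np^n\sum_{t+i=n}h_{t,i}$.

(c) Apply (b) to $(c+pr)^{-1}\sim\sum_tp^t(-r)^tc^{-t-1}$. A non-zero
polynomial in $p$ is a power of $p$ times an element $c+pr$.
\end{proof}

\section{Multiple power sums}\label{secpow}

For integers $N,M\geq0$ and any $s_1,\ldots,s_k\in\Z$, put
\[
S_{N,M}(s_1,\ldots,s_k):=\sum_{N\geq n_1>\cdots>n_k>M}
n_1^{-s_1}\cdots n_k^{-s_k}.
\]
Let $S^{(p)}_{N,M}(s_1,\ldots,s_k)$ be the part of this sum in which every
$n_i$ is prime to $p$. Both are $1$ when $k=0$.

\begin{theorem}[{\cite[Theorem 7.6]{Ros16}}]\label{main}
Let $f,g\in\Z[x]$, where $f$ has positive leading coefficient, and $g$ has
positive leading coefficient or is zero. Let $s_1,\ldots,s_k\in\Z$, and
put $d=\deg f$ and $w=\sum_i\max(s_i,0)$. Then
\[
S_{f(p),g(p)}(s_1,\ldots,s_k)\in\fil^{-dw}\cM,\qquad
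S^{(p)}_{f(p),g(p)}(s_1,\ldots,s_k)\in\fil^0\cM.
\]
\end{theorem}

\begin{remark}\label{misprint}
The statement in \cite{Ros16} has $\deg g$ in place of $d$, although its
proof leads to $\deg f$. When $\deg g\geq\deg f$, the printed statement
follows from ours. In general it fails: $S_{p,1}(1)$ has valuation $-1$.
The exponent $-dw$ is optimal for every composition and every $d\geq1$.
Indeed, for $f=kx^d$, $g=1$ and $p>k$, exactly one term has valuation
$-dw$, namely the one with $n_i=(k+1-i)p^d$.
\end{remark}

Fix integers $B,d\geq0$, and assume $p>2B$. A \emph{digit} is an integer
$j$ with $-B\leq j<p-B$. It is \emph{small} if $j\leq B$, and \emph{large}
otherwise. We first sum over large digits.

\begin{lemma}\label{large}
For all $u_1,\ldots,u_m\in\Z$,
\[
T(u_1,\ldots,u_m):=\sum_{p-B>x_1>\cdots>x_m>B}
x_1^{-u_1}\cdots x_m^{-u_m}\in R.
\]
\end{lemma}

\begin{proof}
We induct on $m$, starting from $T(\emptyset)=1$.

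Suppose some $u_i\leq0$. Choose $P\in\Q[X]$ with $P(X+1)-P(X)=X^{-u_i}$,
and put $x_0=p-B$ and $x_{m+1}=B$. Whenever $x_{i-1}>x_{i+1}$, summing
$x_i^{-u_i}$ over the integers between them gives
$P(x_{i-1})-P(x_{i+1}+1)$. So our sum is a $\Q[p]$-linear combination of
sums $T$ with $m-1$ arguments.

Suppose all $u_i>0$. Cutting $[1,p-1]$ into three intervals gives
\begin{multline*}
H_{p-1}(u_1,\ldots,u_m)=\sum_{0\leq a\leq b\leq m}
S_{p-1,p-B-1}(u_1,\ldots,u_a)\\
\times T(u_{a+1},\ldots,u_b)\,S_{B,0}(u_{b+1},\ldots,u_m).
\end{multline*}
The factors $S$ are fixed polynomials in the quantities $1/c$ and
$1/(p-c)$, $1\leq c\leq B$, so they lie in $R$ by Proposition
\ref{formal}(c). The term with $(a,b)=(0,m)$ is $T(u_1,\ldots,u_m)$. All
the other terms lie in $R$ by induction, and the left side lies in $R$ by
definition.
\end{proof}

A \emph{row} of digits $(j_d,\ldots,j_0)$ represents the integer
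$n=\sum_lj_lp^l$. Adding $B$ to every digit turns this into an ordinary
base $p$ expansion. Hence rows correspond bijectively to the integers in
an interval $I_p$, and the lexicographic order on rows is the usual order
on $I_p$. Non-zero digits are prime to $p$, so for $n\neq0$ the valuation
$v_p(n)$ is the least $l$ with $j_l\neq0$.

\begin{definition}
Given $(n_1,\ldots,n_k)\in I_p^k$, write down the $k$ rows of digits, and
let $x_1>\cdots>x_m$ be the distinct large digits that occur. Replace each
occurrence of $x_e$ by a symbol $X_e$, and keep the small digits. The
resulting array is the \emph{pattern} of $(n_1,\ldots,n_k)$.
\end{definition}

Thus a pattern is a $k\times(d+1)$ array with entries from the ordered set
\begin{equation}\label{order}
-B<\cdots<B<X_m<\cdots<X_1,
\end{equation}
in which every $X_e$ occurs. There are finitely many such arrays, and they
do not depend on $p$. The tuples with a given pattern arise, once each, by
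substituting integers $p-B>x_1>\cdots>x_m>B$ for the symbols. Any such
substitution preserves the order \eqref{order}.

For example, take $B=d=1$ and $p=11$. The pair $(82,54)$ has rows $(7,5)$
and $(5,-1)$, so its pattern has rows $(X_1,X_2)$ and $(X_2,-1)$. For
general $p$, the pairs with this pattern are $(x_1p+x_2,\ x_2p-1)$ with
$p-1>x_1>x_2>1$.

\begin{lemma}\label{pattern}
Let $\pi$ be a pattern with no zero row, and let $v_i\in\{0,\ldots,d\}$ be
the lowest position in which row $i$ is non-zero. For all
$s_1,\ldots,s_k\in\Z$,
\[
\sum_{(n_1,\ldots,n_k)\text{ of pattern }\pi}
n_1^{-s_1}\cdots n_k^{-s_k}\in p^{-(v_1s_1+\cdots+v_ks_k)}R.
\]
\end{lemma}

\begin{proof}
Write $n_i=p^{v_i}(y_i+pz_i)$, where $y_i$ is the digit in position $v_i$.
Then $y_i$ is a non-zero constant or one of the $x_e$, and
$z_i\in\Z[p,x_1,\ldots,x_m]$. These expressions depend only on $\pi$.
Since $y_i$ is prime to $p$, the binomial series gives
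\begin{gather*}
p^{v_1s_1+\cdots+v_ks_k}\,n_1^{-s_1}\cdots n_k^{-s_k}
=\sum_{t\geq0}p^tL_t,\\
L_t:=\sum_{t_1+\cdots+t_k=t}\ \prod_{i=1}^k
\binom{-s_i}{t_i}y_i^{-s_i-t_i}z_i^{t_i}.
\end{gather*}
Each $L_t$ is a fixed element of
$\Q[p][x_1^{\pm1},\ldots,x_m^{\pm1}]$, and its values are $p$-integral for
every $p>2B$. By Lemma \ref{large}, the sum of $L_t$ over
$p-B>x_1>\cdots>x_m>B$ lies in $R$. Now apply Proposition
\ref{formal}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $k\geq1$. We may also assume $\deg g\leq d$, as otherwise
both sums are empty for large $p$. Choose $B$ at least as large as the
absolute value of every coefficient of $f$ and $g$. Then $f(p)$ and $g(p)$
lie in $I_p$, and their rows are the lists of coefficients of $f$ and $g$,
which consist of small digits. Therefore
\[
f(p)\geq n_1>\cdots>n_k>g(p)
\]
holds exactly when the same inequalities hold, lexicographically for the
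order \eqref{order}, between these two lists and the rows of the pattern
of $(n_1,\ldots,n_k)$. So the range of summation consists of all tuples
whose pattern lies in a certain finite set, independent of $p$. These
patterns have no zero row, since $g(p)\geq0$.

Apply Lemma \ref{pattern} to each of them. As $0\leq v_i\leq d$, we have
$\sum_iv_is_i\leq dw$, which proves the first assertion. The restricted
sum keeps exactly the patterns with all $v_i=0$, which proves the second.
\end{proof}

\begin{remark}\label{effective}
Every step is effective. To compute an expansion modulo $p^N$, list the
patterns, form the finitely many $L_t$ that are needed, and run the
recursion in Lemma \ref{large}.
\end{remark}

\section{Further elements of the MHS algebra}\label{secmore}

\subsection{Binomial coefficients}
The next statement is \cite[Theorem 7.11]{Ros16}. We make explicit the
hypothesis $f(p)\geq g(p)$, without which the binomial coefficient is
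zero.

\begin{theorem}
Let $f,g\in\Z[x]$ satisfy $f(p)\geq g(p)\geq0$ for all large $p$. Then
$\binom{f(p)}{g(p)}$ is a unit of $\cM$.
\end{theorem}

\begin{proof}
Put $h=f-g$, and induct on $\deg f$. If $g$ or $h$ is constant, the
binomial coefficient is a non-zero polynomial in $p$, hence a unit.

Otherwise, deleting the constant terms of $f$, $g$ and $h$ multiplies each
of $f(p)!$, $g(p)!$ and $h(p)!$ by a non-zero rational function of $p$. By
Proposition \ref{formal}(c), we may therefore assume $g(p)=pU$ and
$h(p)=pV$, where $U,V\in\Z[p]$ have positive leading coefficients.
Separating the multiples of $p$, as in \cite[Lemma 7.12]{Ros16}, gives
\[
\binom{pU+pV}{pU}=\prod_{n=1}^{pU}\Bigl(1+\frac{pV}{n}\Bigr)
=\binom{U+V}{U}\sum_{t\geq0}p^tV^t
S^{(p)}_{pU,0}(\underbrace{1,\ldots,1}_t).
\]
The first factor on the right is a unit by induction. The series lies in
$1+pR$ by Theorem \ref{main} and Proposition \ref{formal}(b), so it is a
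unit as well.
\end{proof}

\subsection{Alternating harmonic numbers}
Put $\eta_k=p^kH_{p-1}(k)$ and $A_k=p^kH_{(p-1)/2}(k)$. The following is
\cite[Theorem 7.13]{Ros16}, which is proved there with Bernoulli
polynomials and $p$-adic zeta values. We use only the classical pairing
of $n$ with $p-n$; for other elementary expansions of these sums, see
\cite{Gy19}.

\begin{theorem}
For $k\geq2$, each of $A_k$ and $p^k\sum_{n=1}^{p-1}(-1)^nn^{-k}$ has an
expansion $\sum_{l\geq1}c_l\eta_l$, in the sense of $\sim$, with
$c_l\in\Q$ independent of $p$. That is, both lie in Rosen's weighted MHS
algebra, with expansions of depth one.
\end{theorem}

\begin{proof}
Let $p$ be odd and $a\in\{1,2\}$. As $m$ runs from $1$ to $(p-1)/2$, the
numbers $am$ and $p-am$ together run once through $1,\ldots,p-1$.
Expanding $(p-am)^{-k}$ gives, for every $k\geq1$,
\[
a^k\eta_k=A_k+(-1)^k\sum_{j\geq0}\binom{k+j-1}{j}a^{-j}A_{k+j}.
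\]
Subtracting the case $a=2$ from the case $a=1$ leaves
\[
(1-2^k)\eta_k=(-1)^k\sum_{j\geq1}\binom{k+j-1}{j}(1-2^{-j})A_{k+j}.
\]
The coefficient of $A_{k+1}$ is $(-1)^kk/2\neq0$, so this expresses
$A_{k+1}$ in terms of $\eta_k$ and $A_{k+2},A_{k+3},\ldots$. Since
$A_l\in p^l\Z_p$, repeated substitution expands each of $A_2,A_3,\ldots$
in the $\eta_l$. Modulo a given $p^N$, only finitely many substitutions
are needed, and their coefficients are $p$-integral for large $p$.
Finally, the alternating sum equals $2^{1-k}A_k-\eta_k$.
\end{proof}

\subsection{Curious sums}
Define
\[
C_k(N):=\sum_{\substack{n_1+\cdots+n_k=N\\ n_i\geq1,\ p\nmid n_i}}
\frac{1}{n_1\cdots n_k}.
\]
The case $f=x^r$ of the next result gives Theorem 4.8 and Proposition 7.15
of \cite{Ros16}.

\begin{theorem}
Let $k\geq1$, and let $f\in\Z[x]$ have degree $d$ and positive leading
coefficient. Then $C_k(f(p))\in\fil^{-dk}\cM$, and its expansion can be
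computed to any order.
\end{theorem}

\begin{proof}
We begin with a standard symmetrization (compare \cite[\S2]{Zha14}).
Multiplying each term by $n_1+\cdots+n_k=N$ gives
\[
N\,C_k(N)=k\sum_{\substack{0\leq M<N\\ p\nmid N-M}}C_{k-1}(M),
\]
where $C_0(0)=1$ and $C_0(M)=0$ for $M>0$. Iterating,
\[
C_k(f(p))=k!\sum_{\substack{f(p)=m_1>\cdots>m_k>0\\
p\nmid(m_1-m_2)\cdots(m_{k-1}-m_k)m_k}}\frac{1}{m_1\cdots m_k}.
\]
Let $B$ bound the absolute values of the coefficients of $f$. Two elements
of $I_p$ are congruent modulo $p$ exactly when their digits $j_0$ agree.
So all the conditions of summation can again be read from the pattern of
$(m_1,\ldots,m_k)$, independently of $p$. Apply Lemma \ref{pattern} to
each pattern that satisfies them. The computation is effective as in
Remark \ref{effective}.
\end{proof}

\begin{thebibliography}{Ros17}

\bibitem[Fan26]{Fan26}
K.-Y. Fan, \emph{$p$-adic multiple zeta values of integer indices},
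arXiv:2603.22923.

\bibitem[Gy19]{Gy19}
R. Gy, \emph{Extended congruences for harmonic numbers},
arXiv:1902.05258.

\bibitem[Jar15]{Jar15}
D. Jarossay, \emph{Pro-unipotent harmonic actions and a computation of
$p$-adic cyclotomic multiple zeta values}, arXiv:1501.04893.

\bibitem[Jar16]{Jar16}
D. Jarossay, \emph{Pro-unipotent harmonic actions and dynamical properties
of $p$-adic cyclotomic multiple zeta values}, arXiv:1610.09107.

\bibitem[Ros16]{Ros16}
J. Rosen, \emph{The MHS algebra and supercongruences}, arXiv:1608.06864.

\bibitem[Ros17]{Ros17}
J. Rosen, \emph{The completed finite period map and Galois theory of
supercongruences}, arXiv:1703.04248.

\bibitem[Zha14]{Zha14}
J. Zhao, \emph{Congruences involving multiple harmonic sums and finite
multiple zeta values}, arXiv:1404.3549.

\end{thebibliography}
\end{document}
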